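# The bisimulation distance of weighted automata is undecidable with three states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balle, Gourdeau and Panangaden defined a bisimulation distance for weighted automata and proved that comparing it with a threshold is undecidable, with no bound on the number of states. We prove this for a fixed automaton with three states, for any rational discount factor and for each of the comparisons $>,\ge,=$. Only the initial vector is input. The same construction shows that emptiness of probabilistic automata is undecidable with four states. The best published bound we know is seven, and five follows from a recent theorem on $2\times2$ matrices. We also describe all fixed points of the bisimulation operator below the critical discount factor.

## 1. Introduction

A weighted automaton with $d$ states consists of matrices $\tau_\sigma\in\mathbb R^{d\times d}$ indexed by a finite alphabet $\Sigma$, a row vector $\beta$, and an initial vector $\alpha$. Let $\rho$ be the joint spectral radius of the $\tau_\sigma$. For a discount factor $\gamma>0$ and a seminorm $p$, put

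$$F(p)(\xi)=|\beta\xi|+\gamma\max_\sigma p(\tau_\sigma\xi),\qquad 
s(\xi)=\sup_{\sigma_1\sigma_2\cdots}\ \sum_{t\ge0}\gamma^t\,|\beta\tau_{\sigma_t}\cdots\tau_{\sigma_1}\xi| .$$

The bisimulation distance between two automata is $s(\alpha)$ for their difference automaton. In particular, $s(\alpha)$ is the distance from the given automaton to the zero automaton.

### Previous results

Balle, Gourdeau and Panangaden [1] proved the following.

* **(I)** If $\gamma\rho<1$, then $s$ is the unique fixed point of $F$. Its kernel is the largest linear bisimulation $W$, that is, the largest subspace of $\ker\beta$ invariant under all $\tau_\sigma$.
* **(II)** Given an automaton, a discount $\gamma<1/\rho$ and a threshold $\nu$, it is undecidable whether $s(\alpha)>\nu$.

They derive (II) from the theorem of Madani, Hanks and Condon [2] on unobservable Markov decision processes (UMDPs), and give no bound on the number of states.

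Bounds can be obtained from the emptiness problem for probabilistic automata, which asks whether some word is accepted with probability strictly above a cutpoint. To do so, let $\beta$ be the total mass, and add a letter that restarts the automaton with mass (acceptance probability)/(cutpoint). For small $\gamma$, we have $s(\alpha)>1/(1-\gamma)$ exactly when the language is nonempty. The best bounds I know are these.

* Rote [3], improving results of Claus, Blondel–Canterini and Hirvensalo, proved emptiness undecidable with **7** states, or **6** if states have fractional acceptance values.
* Quartz, Shevchenko, De Sterck and Liu [4] recently proved it undecidable whether some product $M$ of given $2\times2$ integer matrices maps one given rational line to another. This is a condition $p^\top Mq=0$ with integer vectors $p,q$, or equivalently $1-2(p^\top Mq)^2>0$. The left side is computed by a four-state weighted automaton, so a Turakainen-type embedding [5] lowers the bound to **5** states.

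### New results

**Theorem 1.** For every rational $\gamma>0$ there are fixed rational $3\times3$ matrices $(\tau_\sigma)_{\sigma\in\Sigma}$ with $\gamma\rho<1$ such that, for $\beta=(1,0,0)$, the sets
$$\{\alpha\in\mathbb Q^3:s(\alpha)>1\}\quad\text{and}\quad\{\alpha\in\mathbb Q^3:s(\alpha)<1\}$$
are $\Sigma_1$-complete and recursively inseparable. The set $\{\alpha\in\mathbb Q^3:s(\alpha)=1\}$ is $\Pi_1$-complete.

**Corollary 2.** The following problems, with rational data, are undecidable.

* **(a)** Emptiness of probabilistic automata with **four** states, positive transition matrices, one start state, one accepting state and cutpoint $1/4$. If fractional acceptance values are allowed as input, the matrices can be fixed.
* **(b)** For any fixed rational discount in $(0,1)$, comparing the optimal value of a fixed **four**-state UMDP with a threshold by any of $>,\ge,=$. The rewards are positive and independent of the action, and the input is the initial distribution.
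* **(c)** Whether a finite set of nonnegative $4\times4$ matrices has joint spectral radius at most $1$, and whether its products are bounded.

The alphabets are fixed but large, so these results do not improve Rote's bounds for small alphabets.

With one state, $s(\alpha)=|\beta\alpha|/(1-\gamma\max_\sigma|\tau_\sigma|)$. Only the two-state case therefore remains. I do not settle it, but Proposition 3 shows that it contains the infinite target discounted-sum problem of Boker, Henzinger and Otop [6], which to my knowledge is open.

**Proposition 3.** The infinite target discounted-sum problem reduces to deciding $s(\alpha)=\nu$ for automata with two states and two letters.

Finally, an elementary argument sharpens (I). Let $\rho_o\le\rho$ be the joint spectral radius of the maps induced on $\mathbb R^d/W$, taken to be $0$ if this space is trivial. Put $G(p)=\gamma\max_\sigma p\circ\tau_\sigma$. The fixed points of $G$ are seminorm versions of Barabanov norms (see [7]).

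**Theorem 4.**

* **(a)** If $\gamma\rho_o>1$, then $F$ has no fixed point.
* **(b)** If $\gamma\rho_o<1$, then $s$ is the least fixed point of $F$ and the only one with kernel $W$. The map $q\mapsto\lim_kG^kq$ is a bijection from the fixed points of $F$ to those of $G$. In this range, uniqueness fails for at most $\dim W$ values of $\gamma$, and this bound is attained.
* **(c)** Whether $F$ has a fixed point is undecidable for rational five-state automata with $\gamma=1$.

### Idea of the proof

We store an integer $n$ as $u=\varepsilon^n$. We read it by expanding one coordinate until it is close to $1$, while a second coordinate records the result. Rewards make it optimal to stop at the right moment.

The difficulty is that these rewards arrive at times that depend on the whole computation, whereas the threshold must be known in advance. Section 2.2 gives seven polynomial identities that make the rewards telescope exactly, whatever the computation does. Section 2.4 then encodes the finite control and the rewards without adding a dimension.

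## 2. Proof of Theorem 1

It suffices to treat $\gamma=1$, since the matrices can afterwards be divided by $\gamma$. All vector and matrix norms are Euclidean.

### 2.1 Programs

A *program* has one positive integer register $n$ and finitely many instructions. Each instruction multiplies $n$ by a fixed rational ratio $r$, where $r=2$ or $0<r<1$. The next instruction is determined by the current one and by the old value of $n$ modulo $6$.

Let $(\varphi_k)$ be a standard enumeration of the partial recursive functions, and put $K_i=\{k:\varphi_k(k)=i\}$ for $i=0,1$. These two sets are recursively inseparable, and $K_0$, $K_1$ and $K_0\cup K_1$ are $\Sigma_1$-complete. By Minsky's theorem [8], there is a fixed deterministic two-counter machine which, from counter values computable from $k$, accepts if $k\in K_1$, rejects if $k\in K_0$, and otherwise runs forever.

Encode counter values $i_1,i_2$ as $n=5\cdot2^{i_1}3^{i_2}$. The machine becomes a program as follows.

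* An increment uses the ratio $2$, or the ratios $2,2,\frac34$ in turn.
* A decrement of a positive counter uses $\frac12$ or $\frac13$.
* A zero test uses the ratio $2$ with a branch, followed by $\frac12$.
* On halting, the program executes an instruction ACC or REJ once, and then repeats a sink instruction forever. These three instructions have ratio $2$.

Fix this program. On each input $k$ its run is infinite, and the register is always a positive multiple of $5$.

### 2.2 Seven identities

An instruction with ratio $2$ will be carried out by rows D1, D2 of the tables below. An instruction with ratio $r<1$ will be carried out by rows C1–C5, where
$$w=u^r,\qquad v=u^{1-r},\qquad\text{so that } u=vw.$$
In both cases put $u'=u^r$.

Each row starts at a point $(x,y)$ and ends at $(\bar x,\bar y)=(x/X,\ yY)$.

| Row | $x$ | $y$ | $X$ | $Y$ | $\bar x$ | $\bar y$ |
|---|---|---|---|---|---|---|
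| D1 | $u+u^2$ | $2+u^2$ | $u$ | $u$ | $1+u$ | $2u+u^3$ |
| D2 | $u+u^3$ | $2u+u^3$ | $u$ | $u$ | $1+u^2$ | $2u^2+u^4$ |
| C1 | $u+u^2$ | $2+u+2u^2$ | $u$ | $u$ | $1+u$ | $2u+u^2+2u^3$ |
| C2 | $u-u^2-2u^3$ | $u$ | $u$ | $1/v$ | $1-u-2u^2$ | $w$ |
| C3 | $w+u+2u^2$ | $w$ | $w$ | $v/w$ | $1+v+2uv$ | $v$ |
| C4 | $v-uv$ | $v$ | $v$ | $1$ | $1-u$ | $v$ |
| C5 | $v+u$ | $16v+u$ | $v$ | $w/v$ | $1+w$ | $16w+w^2$ |

Each row also has an integer $m$, an affine *payoff* function $j$, and a polynomial $S$.

| Row | $m$ | Payoff $j(\bar x,\bar y)$ | Value of the payoff | $S$ |
|---|---|---|---|---|
| D1 | 2 | $(2\bar x-1)-\bar y$ | $1-u^3$ | $u^2$ |
| D2 | 3 | $(2\bar x-1)-\bar y$ | $1-u^4$ | $u^3$ |
| C1 | 2 | $(2\bar x-1)-\bar y$ | $1-u^2-2u^3$ | $u^2$ |
| C2 | 2 | $2\bar x-1$ | $1-2u-4u^2$ | $u^2+2u^3$ |
| C3 | 1 | $4(2\bar x-1)-8\bar y$ | $4+16uv$ | $4u+4u^2$ |
| C4 | 1 | $4(2\bar x-1)-16\bar y$ | $4-8u-16v$ | $4u-16uv$ |
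| C5 | 1 | $8(2\bar x-1)-\bar y$ | $8-w^2$ | $8u$ |

We use four properties of these tables.

**(T1) Telescoping.** Let $S^+$ be the polynomial $S$ of the next row. After D2 and C5 this means $S^+=u'^2$, which is $u^4$ and $w^2$ respectively. The last two columns give, in every row,
$$S=u^m\big(j(\bar x,\bar y)+S^+\big).$$

**(T2) Linking.** Each row's starting point is the image of the previous row's endpoint under a fixed invertible rational affine map. Writing $h=\bar x-1$, these maps are
$$\begin{array}{ll}
\text{D1}\to\text{D2}:\ (\bar y-h,\ \bar y),\qquad&\text{C1}\to\text{C2}:\ (3h-\bar y,\ h),\\
\text{C2}\to\text{C3}:\ (\bar y-h,\ \bar y),&\text{C3}\to\text{C4}:\ ((3\bar y-h)/2,\ \bar y),\\
\text{C4}\to\text{C5}:\ (\bar y-h,\ 16\bar y-h).
\end{array}$$
After D2 we have $(u',u'^2)=(h,\bar y-2h)$, and after C5 we have $(u',u'^2)=(h,\bar y-16h)$. The starting points of D1 and C1 are invertible affine images of $(u,u^2)$. Composing these maps links consecutive instructions.

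**(T3) Exponents.** In every row, $X=u^a$ and $Y=u^c$ with rational exponents satisfying $0<a<m$ and $|c|<m$.

**(T4) Limits.** As $u\to0$, we have $(\bar x,\bar y)\to(1,0)$, and $y$ tends to $0$ or $2$. Every payoff satisfies $j(1,0)\ge1$ and $j(0,0)\le-1$.

### 2.3 A planar system with payoffs

Identify a point $(x,y)$ with the column $(1,x,y)^\top$. Affine maps then become $3\times3$ matrices, and affine functions become row vectors.

Let $L$ be a common denominator of the finitely many numbers $a/m$ and $c/m$ occurring in the program. The parameter $\varepsilon$ ranges over $2^{-L},2^{-2L},\dots$ and will be fixed last. **All $o(1)$ estimates refer to $\varepsilon\to0$ and are uniform in the input and in time.**

A *phase* is an instruction together with one of its rows. For each phase put $\Lambda=\varepsilon^{-a/m}$ and $\mu=\varepsilon^{c/m}$, and define
$$D=\operatorname{diag}(1,\Lambda,\mu),\quad D_1=\operatorname{diag}(1,\Lambda,\max(1,\mu)),\quad D_2=\operatorname{diag}(1,\Lambda,\min(\mu,\mu^2)).$$
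These matrices are rational, $D_2D_1=D^2$, and $\Lambda\to\infty$.

We build a finite directed graph, independent of $\varepsilon$. It has a start node and, for each phase, a node $*$ and eighteen *clock nodes* indexed by $\mathbb Z/18$. Each edge $e$ carries an invertible matrix $A_e$ and an affine payoff $j_e$. There are three kinds of edge.

1. From $*$ there is one edge, to clock node $2$ of the same phase, with matrix $D_2$. Its payoff is the constant $+1$ in the first phase of ACC, $-1$ in the first phase of REJ, and $0$ otherwise.
2. From clock node $i$ there is an edge to clock node $i+1$, with matrix $D$ and payoff $0$.
3. From clock node $i$ there is also a *linking edge* to the node $*$ of the next phase. Its payoff is the function $j$ of the phase being left. Its matrix is $D_1E$, where $E$ is the map in (T2) and $D_1$ belongs to the phase being entered.

After the last row of an instruction, the next phase depends on $n\bmod 6$. We recover this residue from $i\equiv mn\pmod{18}$, which is possible because $m\in\{1,3\}$ in those rows. If the congruence has no solution, choose the next instruction arbitrarily.

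The start node has one linking edge, with payoff $0$, into the first phase. Its map $E$ sends $(u,u^2)$ to the starting point of that phase.

**The intended path.** For an input with initial register value $n_0$, put $u_0=\varepsilon^{n_0}$ and $z_0=(1,u_0,u_0^2)^\top$. The intended path $e_0,e_1,\dots$ leaves the start node and follows the program. If an instruction begins with register value $n$, each of its phases uses exactly $N=mn\ge5$ edges: the linking edge into it, the edge out of $*$, and $N-2$ edges between clock nodes. Put
$$z_{t+1}=A_{e_t}z_t.$$

With $u=\varepsilon^n$, we have
$$\Lambda^N=1/X,\qquad \mu^N=Y,\qquad\varepsilon^N=u^m.$$
The product of the matrices in a phase is $D^NE$. By (T2) and induction, the phase ends at the point $(\bar x,\bar y)$ of its row, at clock node $mn\bmod18$. The next instruction has parameter $u'=\varepsilon^{rn}$, as required.

**Lemma 5.** The following hold for all sufficiently small $\varepsilon$.

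1. $\varepsilon\|A_e\|=o(1)$ for every edge $e$.
2. $z_t=(1,x_t,y_t)^\top$ with $|x_t|\le2$ and $|y_t|\le3$.
3. If $e\ne e_t$ leaves the same node as $e_t$, then $j_{e_t}(z_t)\ge j_e(z_t)+\frac12$.
4. The number $\sum_{t\ge0}\varepsilon^tj_{e_t}(z_t)-u_0^2$ is positive if the machine accepts, negative if it rejects, and zero otherwise.

*Proof.* Part 1 follows from (T3).

After $i$ edges of a phase, with $1\le i\le N$, the first planar coordinate is $\Lambda^{i-N}\bar x$. This is $o(1)$ if $i<N$, and $1+o(1)$ if $i=N$.

For $i=1$, the second coordinate has absolute value at most $\max(|y|,|\bar y|)\le3$. For $i\ge2$ it equals $\mu^iy$, and this is $o(1)$. Indeed, if $\mu\ge1$ then $|\mu^iy|\le|\bar y|$. If $\mu<1$, then $\mu$ is a positive power of $\varepsilon$ and $|\mu^iy|\le3\mu$. Together with the definition of $z_0$, this proves part 2.

Only clock nodes have two outgoing edges. At a clock node the point is $(0,0)+o(1)$ when the intended path continues the phase, and $(1,0)+o(1)$ when it leaves. By (T4), the linking edge pays at most $-1+o(1)$ in the first case and at least $1-o(1)$ in the second. The other edge pays $0$. This proves part 3.

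For part 4, let $0=T_0<T_1<\cdots$ be the times at which linking edges are taken. Let $S_i$ be the value of $S$ for the phase entered at time $T_i$. Since $\varepsilon^{T_{i+1}-T_i}=u^m$ in that phase, (T1) gives
$$\varepsilon^{T_{i+1}}j_{e_{T_{i+1}}}(z_{T_{i+1}})=\varepsilon^{T_i}S_i-\varepsilon^{T_{i+1}}S_{i+1}.$$
The $S_i$ are bounded, so the discounted payoffs of the linking edges sum to $S_0=u_0^2$. The only other nonzero payoff is a single $+1$ if the machine accepts, or a single $-1$ if it rejects. ∎

### 2.4 The three-state automaton

A weighted automaton has no control graph, and its reward $|\beta\xi|$ does not depend on the letter. We will store the last edge taken in the direction of the last two coordinates, and its payoff in the first coordinate.

Choose the following rational data, in order.

* A number $\lambda\in(0,\frac14]$ such that $\psi=(1,\lambda,0)$ satisfies $\psi E^{-1}(1,0,0)^\top\ge\frac34$ for all the finitely many linking maps $E$. This is possible because $E^{-1}(1,0,0)^\top$ has first entry $1$. By Lemma 5(2), $\psi z_t\in[\frac12,\frac32]$.
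* Pairwise non-parallel unit vectors $p_e\in\mathbb Q^2$, one for each edge, and $g>0$ with $|\langle p_e,p_f\rangle|\le1-g$ whenever $e\neq f$. Put $\zeta=g/12$, and let $p_e^\perp$ be $p_e$ rotated by a right angle.
* A small number $\eta>0$, specified below and independent of $\varepsilon$.

Define row vectors $b_e$ and linear maps $C_e:\mathbb R^3\to\mathbb R\times\mathbb R^2$ by
$$b_e=(\psi+\eta j_e)A_e^{-1}-\varepsilon\psi,\qquad C_ez=\big(b_ez,\ (\psi z)\,p_e+\zeta z^{(3)}p_e^\perp\big),$$
where $z^{(3)}$ is the third entry of $z$. From now on, the constants in $O(\cdot)$ are independent of $\eta$, $\varepsilon$, the input and time.

**Lemma 6.** For small $\eta$ and $\varepsilon$, each $C_e$ is invertible, and both $\|C_e\|$ and $\|C_e^{-1}\|$ are $O(1)$.

*Proof.* If $e$ is not a linking edge, then $A_e$ is diagonal and $j_e$ is a constant function. The third entry of $\psi+\eta j_e$ is therefore zero, and $b_e=(1+O(\eta),0,0)+o(1)$.

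If $e$ is a linking edge, then
$$b_e=(\psi+\eta j_e)E^{-1}\operatorname{diag}\big(1,\Lambda^{-1},\min(1,\mu^{-1})\big)-\varepsilon\psi .$$

In both cases $b_e$ is bounded, its first entry $b_e^{(1)}$ is at least $\frac34-O(\eta)-o(1)$, and its second entry $b_e^{(2)}$ is $o(1)$. Up to a rotation of the last two output coordinates, $C_e$ has rows $b_e$, $(1,\lambda,0)$ and $(0,0,\zeta)$. Hence $C_e$ is bounded, and
$$\det C_e=\zeta\big(\lambda b_e^{(1)}-b_e^{(2)}\big)\ge\zeta\lambda/2$$
for small $\eta$ and $\varepsilon$. Cramer's rule bounds the inverse. ∎

The alphabet consists of the pairs $(e,f)$ of edges such that $f$ starts where $e$ ends. Put
$$\beta=(1,0,0),\qquad\tau_{(e,f)}=\varepsilon\,C_fA_fC_e^{-1},\qquad V_t=C_{e_t}z_{t+1}.$$
The matrices are rational and do not depend on the input. The vectors $V_t$ are uniformly bounded. By construction,
$$\tau_{(e_t,e_{t+1})}V_t=\varepsilon V_{t+1},\tag{1}$$
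$$\beta V_t=\psi z_t+\eta j_{e_t}(z_t)-\varepsilon\psi z_{t+1}.\tag{2}$$
In particular, $\beta V_t>0$ for small $\eta$ and $\varepsilon$.

**Lemma 7.** If $\eta$ is small enough and then $\varepsilon$ is small enough, we have $\rho<1$. Moreover, for every input and every $t$, the letter $(e_t,e_{t+1})$ maximizes $s(\tau_\sigma V_t)$ over all $\sigma\in\Sigma$.

*Proof.* Lemmas 5(1) and 6 give $\|\tau_\sigma\|=o(1)$, so $\rho<1$. They also give
$$\beta\tau_{(e,f)}=\varepsilon(\psi+\eta j_f-\varepsilon\psi A_f)C_e^{-1}=\varepsilon\big((\psi+\eta j_f)C_e^{-1}+o(1)\big).$$
Thus $\|\beta\tau_\sigma\|=O(\varepsilon)$. Once all $\|\tau_\sigma\|\le\frac12$, the term of index $i\ge1$ in the series defining $s(\xi)$ is at most $O(\varepsilon)2^{1-i}\|\xi\|$, for every word. Hence, for every vector $\xi$,
$$|\beta\xi|\le s(\xi)\le|\beta\xi|+O(\varepsilon)\|\xi\|.$$
Apply this to $\xi=\tau_{(e,f)}V_t$, whose norm is $o(1)$. We obtain
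$$\varepsilon^{-1}s(\tau_{(e,f)}V_t)=\big|(\psi+\eta j_f)C_e^{-1}V_t\big|+o(1).\tag{3}$$

Write $z=z_{t+1}$. If $e=e_t$, then $C_e^{-1}V_t=z$, and for small $\eta$ the right side of (3) is
$$\psi z+\eta j_f(z)+o(1).\tag{4}$$

Suppose instead that $e\ne e_t$. By the definition of $C_e$, the functional $\psi C_e^{-1}$ takes the inner product of the last two coordinates with $p_e$. Therefore
$$|\psi C_e^{-1}V_t|\le(1-g)\,\psi z+3\zeta\le\psi z-g/4,$$
and the right side of (3) is at most
$$\psi z-g/4+O(\eta)+o(1).\tag{5}$$

Fix $\eta$ so small that both $|\eta j_f(z)|$ in (4) and the $O(\eta)$ term in (5) are at most $g/16$. For small $\varepsilon$, every letter with $e=e_t$ then beats every letter with $e\ne e_t$. Among letters with $e=e_t$, Lemma 5(3) at time $t+1$ shows that $f=e_{t+1}$ beats any other choice in (4) by at least $\eta/2-o(1)>0$. ∎

Fix such $\eta$ and $\varepsilon$. The equation $s=F(s)$, Lemma 7 and (1) give
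$$s(V_t)=\beta V_t+\varepsilon s(V_{t+1}).$$
The numbers $s(V_t)$ are bounded. Iterating and using (2), we get
$$s(V_0)=\sum_{t\ge0}\varepsilon^t\beta V_t=\psi z_0+\eta\sum_{t\ge0}\varepsilon^tj_{e_t}(z_t).$$

For the input $k$, define
$$\alpha_k=\frac{V_0}{1+\lambda u_0+\eta u_0^2}\in\mathbb Q^3 .$$
This vector is computable from $k$. Since $\psi z_0=1+\lambda u_0$, Lemma 5(4) yields
$$s(\alpha_k)>1\iff k\in K_1,\qquad s(\alpha_k)<1\iff k\in K_0 .$$
This proves all the hardness claims and the inseparability.

Finally, truncating the series computes $s(\alpha)$ to any precision, because $\|\tau_\sigma\|\le\frac12$. So $s(\alpha)>1$ and $s(\alpha)<1$ are $\Sigma_1$ conditions, and $s(\alpha)=1$ is a $\Pi_1$ condition. Theorem 1 is proved. ∎

## 3. Proof of Corollary 2

We use the automaton just constructed, and $s$ denotes its seminorm with discount $1$. As $\varepsilon\to0$, uniformly in $k$,
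$$\|\tau_\sigma\|=o(1),\qquad\|\alpha_k\|=O(1),\qquad\beta\alpha_k=1+o(1).$$
The last estimate follows from (2), since $j_{e_0}=0$.

The supremum defining $s(\alpha_k)$ is attained on a word whose terms are all positive. It is therefore unchanged if the absolute values are dropped, and it also equals the supremum of the finite signed partial sums.

**(a)** Let $a_1=\alpha_k/4$, $a_2=(\frac14,1,0)^\top$ and $a_3=(\frac14,0,1)^\top$. Since $\alpha_k$ is bounded, we first make a harmless normalization. Conjugate the automaton by $\operatorname{diag}(1,\kappa,\kappa)$, with a small rational $\kappa>0$ independent of $k$ and $\varepsilon$, so that the last two entries of every $\alpha_k$ have absolute value at most $1$. This preserves $\beta$, the values $s(\alpha_k)$ and the estimates above. The matrix with columns $a_1,a_2,a_3$ is then bounded, with determinant at least $\frac18-o(1)$.

For a row vector $\ell$, put
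$$\pi(\ell)=(\ell a_1,\ \ell a_2,\ \ell a_3,\ 1-\ell a_1-\ell a_2-\ell a_3).$$
These are barycentric coordinates on a uniformly bounded tetrahedron $\Delta$ whose fourth vertex is $\ell=0$. For $\ell\in\Delta$,
$$\pi(\beta+\ell\tau_\sigma)=(\tfrac14,\tfrac14,\tfrac14,\tfrac14)+o(1).$$
So for small $\varepsilon$, the affine map $\ell\mapsto\beta+\ell\tau_\sigma$ sends $\Delta$ into its interior. In barycentric coordinates it is a positive rational stochastic $4\times4$ matrix $P_\sigma$.

Start in state $4$ and accept in state $1$. After the word $\sigma_N\cdots\sigma_1$ has been read from left to right,
$$\ell=\sum_{t<N}\beta\tau_{\sigma_t}\cdots\tau_{\sigma_1},$$
and the acceptance probability is $\ell\alpha_k/4$. It exceeds $1/4$ for some word exactly when $s(\alpha_k)>1$.

To fix the matrices, take $a_1=(\frac14,0,0)^\top$ instead. As acceptance values, use the values of $\frac12+\delta(\ell\alpha_k-1)$ at the four vertices, where $\delta>0$ is small and rational. Use the cutpoint $\frac12$.

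**(b)** Let $\gamma\in(0,1)$ be the given discount, and choose $\varepsilon$ so that all $\|\tau_\sigma\|<\gamma/4$. Let $\mathbf 1$ be the all-ones column. Let $H$ be a $4\times3$ matrix with entries $\pm\frac12$ whose columns are orthonormal and orthogonal to $\mathbf 1$. The matrices
$$\tfrac14\mathbf 1\mathbf 1^\top+\gamma^{-1}H\tau_\sigma H^\top$$
are positive and doubly stochastic. Let them act on column distributions, with the positive reward vector $\mathbf 1+H\beta^\top$ and the initial distribution $\frac14\mathbf 1+\delta H\alpha_k$, for a fixed small rational $\delta>0$.

An action sequence then has discounted value
$$\frac1{1-\gamma}+\delta\sum_{t\ge0}\beta\tau_{\sigma_t}\cdots\tau_{\sigma_1}\alpha_k .$$
The optimal value is therefore $(1-\gamma)^{-1}+\delta s(\alpha_k)$. Compare it with $(1-\gamma)^{-1}+\delta$.

**(c)** We use the restart argument of Blondel and Tsitsiklis [9]. To the row-stochastic matrices $P_\sigma$ of the first construction in (a), add the matrix $R$ whose only nonzero entry is $R_{14}=4$. For every product $P$ of the $P_\sigma$, including the empty one,
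$$RPR=4P_{41}R.$$
If the language is empty, then $4P_{41}\le1$ always, so all products have entries at most $4$. Otherwise some $PR$ has the eigenvalue $4P_{41}>1$, so the joint spectral radius exceeds $1$ and the products are unbounded. ∎

## 4. Proof of Proposition 3

The problem asks whether a rational target $\theta$ equals $\sum_{i\ge0}d_i\lambda^i$ for some sequence $(d_i)$ over two given rational digits, where $\lambda\in(0,1)$ is rational.

An affine change of the target makes the digits $\pm1$. If $\lambda\ge\frac12$, the sums fill an interval and the problem is trivial. So assume $\lambda<\frac12$. By symmetry assume $\theta\ge0$, which forces $d_0=1$.

Take $\gamma=1$ and
$$\tau_\pm(\xi_1,\xi_2)=\big(\lambda^2\xi_1,\ \pm\lambda(\xi_2-\xi_1)\big),\quad\beta=(36,2),\quad\alpha=(1,\theta)^\top,\quad\nu=\theta^2+\frac{37}{1-\lambda^2}.$$
The matrices are triangular, so $\rho=\lambda<1$.

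For a word of signs $\sigma_1\sigma_2\cdots$, put
$$d_t=\sigma_1\cdots\sigma_t,\qquad \delta_t=\theta-\sum_{i<t}d_i\lambda^i,\qquad \delta=\lim_t\delta_t.$$
By induction, the state at time $t$ is $(\lambda^{2t},d_t\lambda^t\delta_t)$. Its output is
$$f_t=36\lambda^{2t}+2d_t\lambda^t\delta_t=37\lambda^{2t}+\delta_t^2-\delta_{t+1}^2 .$$
Thus $\sum_tf_t=\nu-\delta^2$.

Since $|\delta_t|\le|\delta|+2\lambda^t$, we have $f_t\ge32\lambda^{2t}-2\lambda^t|\delta|$. So $f_t<0$ requires $\lambda^t<|\delta|/16$. The absolute values of the negative terms therefore sum to at most $2|\delta|\cdot|\delta|/8=\delta^2/4$. It follows that
$$\nu-\delta^2\le\sum_t|f_t|\le\nu-\delta^2/2 .$$
The set of possible values of $\delta$ is compact. Hence $s(\alpha)=\nu$ exactly when $\delta=0$ for some word. ∎

## 5. Proof of Theorem 4

The operators $F$ and $G$ are monotone and commute with pointwise limits. By induction on $k$,
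$$F^k(p+q)\le F^kp+G^kq.\tag{6}$$
The seminorms $F^k0$ increase to $s$, which may be infinite. So every fixed point of $F$ dominates $s$. If $s$ is finite, it is a seminorm, it is fixed by $F$, and its kernel is $W$. Thus $F$ has a fixed point exactly when $s$ is finite.

**(a)** If $s$ is finite, it is a norm on $\mathbb R^d/W$ satisfying $\gamma s(\tau_\sigma\xi)\le s(\xi)$. Hence $\gamma\rho_o\le1$.

**(b)** Assume $\gamma\rho_o<1$. Then $G^kp\to0$ geometrically for every seminorm $p$ that vanishes on $W$. In particular, $s\le\sum_kG^k|\beta|<\infty$, and $G^ks\to0$.

Let $q=Fq$. Then $Gq\le q$, so $G^kq$ decreases to a seminorm $p=Gp$. By (6), $q=F^kq\le F^k0+G^kq$, and hence $p\le q\le p+s$. Applying $F^k$ gives
$$F^kp\le q\le F^kp+G^ks.$$
Thus $q=\lim_kF^kp$, which proves injectivity. If $\ker q=W$, then $p=0$, so $q=s$.

Conversely, let $p=Gp$. Then $F^kp$ is increasing, and by (6) it is bounded by $s+p$. Its limit $q$ is a fixed point of $F$ with $p\le G^kq\le p+G^ks$. So $G^kq\to p$, which proves surjectivity.

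Uniqueness therefore fails exactly when there is a nonzero $p=Gp$. The kernel of such a $p$ is invariant, and
$$\max_{\sigma_1,\dots,\sigma_k}p(\tau_{\sigma_k}\cdots\tau_{\sigma_1}\xi)=\gamma^{-k}p(\xi).$$
Hence the joint spectral radius on $\mathbb R^d/\ker p$ is $1/\gamma$.

The joint spectral radius of a block triangular family is the maximum of those of its diagonal blocks [7]. So $1/\gamma$ is the joint spectral radius of a composition factor of $\mathbb R^d$ under the $\tau_\sigma$. Since $1/\gamma>\rho_o$, the Jordan–Hölder theorem shows that this is a composition factor of $W$. There are at most $\dim W$ such factors.

The bound is attained by the single matrix $\operatorname{diag}(0,1,\dots,N)$ acting on $(\xi_0,\dots,\xi_N)$, with $\beta\xi=\xi_0$. Here $\rho_o=0$ and $\dim W=N$. For $1\le i\le N$, the seminorm $|\xi_i|$ is fixed by $G$ when $\gamma=1/i$.

**(c)** Given nonnegative $4\times4$ matrices $M_\sigma$, define an automaton on $\mathbb R^4\oplus\mathbb R$, with one extra letter $\#$, by
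$$\tau_\sigma(\xi,c)=(M_\sigma\xi,0),\qquad\tau_\#(\x,c)=(0,\mathbf 1^\top\xi),\qquad\beta(\xi,c)=c.$$
For $\gamma=1$ we get $s(\xi,c)=|c|+\sup_M|\mathbf 1^\top M\xi|$, where $M$ ranges over all products of the $M_\sigma$, including the empty one. This is finite everywhere exactly when the products are bounded, which is undecidable by Corollary 2(c). ∎
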